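# Existence and uniqueness at the Euler regularity threshold for highly subsonic heat-conducting flow with a free surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zeng proved a priori estimates, with $n+2$ derivatives, for smooth highly subsonic heat-conducting inviscid flows with a free surface in dimensions $n=2,3$. We prove local existence, uniqueness and closed estimates for the same problem with velocity and surface in $H^s$, for every $s\in(n/2+1,3)$. The domain is an arbitrary bounded one, and the vorticity and temperature variation may be large.

## 1. Introduction

Let $n\in\{2,3\}$, let $\kappa,T_b>0$ be constants, and put $D_t=\partial_t+v\cdot\nabla$. We study

$$D_tv+T\nabla p=0,\quad \operatorname{div}v=\kappa\Delta T,\quad D_tT=\kappa T\Delta T\ \text{ in }\Omega_t,\qquad p=0,\quad T=T_b\ \text{ on }\Gamma_t. \tag{1.1}$$

Here $\Omega_t\subset\mathbb R^n$ is bounded, and $\Gamma_t=\partial\Omega_t$ moves with $v$. The outer normal is $N$, and the Taylor coefficient is $a=-\partial_Np$. Replacing $(T,p)$ by $(\kappa T,p/\kappa)$, we take $\kappa=1$.

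### Previous results

Luo and Zeng [LZ] extended the method of Christodoulou and Lindblad [CL] to prove a priori estimates for smooth solutions of (1.1) with $a>0$. Their time interval depends on $n+2$ derivatives of the velocity and the surface, and on $\|\nabla D_t^j\operatorname{div}v\|_{L^2}$ for $j\le n+1$.

Gu and Wang [GW] obtained $H^4$ solutions of the analogous problem in a periodic slab, with a Neumann condition for $T$, as low Mach number limits. They remark that their construction can be applied directly to that limit system, and they note that the construction of solutions of (1.1) remained unknown. I know of no later existence theorem for (1.1). Without a boundary, the system was solved by Fanelli and Liao [FL].

When $T\equiv T_b$, (1.1) is the free-boundary incompressible Euler system. For it, the best known range is $s>n/2+1$, due to Wang–Zhang–Zhao–Zheng [WZZZ] and Ifrim–Pineau–Tataru–Taylor [IPTT]. At $s=n/2+1$ the Euler equations are ill-posed even on $\mathbb R^n$ [BL]. For three-dimensional compressible liquids without heat conduction, Luo and Zhang [LZh] recently reached $s>3$.

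### Setting

Let $\mathcal O$ be a smooth bounded domain with boundary $\Sigma$. Let $\nu$ be a smooth outward transversal field such that $(\omega,r)\mapsto\omega+r\nu(\omega)$ embeds $\Sigma\times[-1,1]$. For $\|h\|_{L^\infty}\le1/8$, let $\Omega_h$ be the domain bounded by $\{r=h(\omega)\}$. Every bounded domain with $H^s$ boundary, $s>n/2+1$, has this form with $\|h\|_{L^\infty}<1/8$ for a suitable collar.

We write $\hat f=f\circ X_h$, where $X_h:\mathcal O\to\Omega_h$ is defined in §2. The $H^\alpha$ norms are $\|\cdot\|_\alpha$ on domains and $|\cdot|_\alpha$ on surfaces.

Fix $n/2+1<s<3$. Choose $q>n$ with $s-2-n/2>-n/q$, and put $\sigma=\max(0,s-5/2)$. Define

$$E=L^q\cap H^\sigma,\qquad E^2=W^{2,q}\cap H^{2+\sigma},\qquad E^2_0=E^2\cap H^1_0,\qquad E^*=B^{\vartheta}_{q,\mu}\cap B^{\sigma+\vartheta}_{2,\mu}.$$

Here $\vartheta=2-2/\mu$, and $\mu>1$ is so close to $1$ that $\vartheta<1/q$, $\sigma+\vartheta<1/2$ and $H^{s-2}\subset E^*$. On a time interval, put

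$$\mathbb E=L^\mu E^2_0\cap W^{1,\mu}E\cap CE^*.$$

We use throughout the commutator identity

$$\Delta D_tf=D_t\Delta f+\mathcal C_vf,\qquad \mathcal C_vf=\Delta v\cdot\nabla f+2\partial_iv^j\partial_{ij}f. \tag{1.2}$$

Given $(h,v)\in H^s(\Sigma)\times H^s(\Omega_h)$, put $d=\operatorname{div}v$ and define $T,e,p$ by

$$\Delta T=d,\quad T|_\Gamma=T_b;\qquad \operatorname{div}(T\nabla p)=-e-\operatorname{tr}(\nabla v)^2,\quad p|_\Gamma=0; \tag{1.3}$$

$$e=\Delta(Td)-\mathcal C_vT. \tag{1.4}$$

Along a solution of (1.1), $e=D_td$. Call $(h,v)$ a *state* if $\|h\|_{L^\infty}<1/8$, $d\in E_0^2$, $e\in E^*$, $T>0$ and $a>0$. Its size is

$$\mathcal N=|h|_s+\|v\|_s+\|e\|_{E^*}.$$

The conditions on $d$ and $e$ hold in particular when $\operatorname{div}v\in H^s\cap H_0^1$.

A *solution* on $[0,\tau]$ is a family of states satisfying (1.1) such that $(h,\hat v)\in CL^2$, $\hat e\in\mathbb E$, and $\mathcal N$, $1/T$, $1/a$ are bounded.

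**Theorem 1.** *For every $M_0\ge1$ there are $\tau>0$ and $M_1$, depending only on $M_0$, $T_b$, the exponents and the collar, with the following properties. Let $(h_0,v_0)$ be a state with*

$$\mathcal N\le M_0,\qquad T_0\ge M_0^{-1},\qquad a_0\ge M_0^{-1},\qquad \|h_0\|_{L^\infty}\le\tfrac18-M_0^{-1}.$$

*(i) There is a solution on $[0,\tau]$ with these data, and*

$$\sup_t\big(\mathcal N+\|T\|_{s+1/2}\big)+\|p\|_{L^2H^{s+1/2}}+\|\hat e\|_{\mathbb E}\le M_1,$$

$$a\ge\tfrac12\min a_0,\qquad \min T_0\le T\le\max T_0,\qquad \tfrac12|\Omega_0|\le|\Omega_t|\le2|\Omega_0|.$$

*(ii) Two solutions with the same data coincide on their common interval.*

*(iii) If a sequence of such data $(h_0,\hat v_0)$ converges in $L^2$, then the solutions $(h,\hat v)$ converge to the solution with the limiting data in $C([0,\tau];H^{s'})$, for all $s'<s$.*

**What is new.** Existence and uniqueness are new at any regularity. By (ii), the bounds in (i) are also a priori estimates for smooth solutions. Compared with [LZ], the number of derivatives needed drops from $4$ to $2+\delta$ when $n=2$, and from $5$ to $5/2+\delta$ when $n=3$, for arbitrarily small $\delta>0$. The norms of $D_t^j\operatorname{div}v$ in $H^1$, $j\le n+1$, are replaced by one norm of $D_t\operatorname{div}v$ that is weaker than $H^{s-2}$. Beyond the boundary conditions, the only compatibility condition is $\operatorname{div}v_0=0$ on $\Gamma_0$.

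Smoother data are covered by lowering $s$. We do not claim propagation of higher norms, such as the top energies of [LZ], or continuous dependence in the $H^s$ norm itself.

**Method.** We treat $e$ as an independent parabolic unknown, which removes all constraints from the data. We then add viscosity to the kinematic boundary condition alone. The uniform estimate uses Alinhac's good unknown [Al] in partial hodograph coordinates (cf. [KN]), in which the transport field is as regular as the velocity. The parabolic character of $D_t\operatorname{div}v$ was exploited in [LZ]. The uniqueness proof adapts the projected energy of [CL].

## 2. Standard tools

**(P) Products and changes of variables** [BCD, IKT]. In dimension $k$, we have $H^\alpha\cdot H^\beta\subset H^\gamma$ if $\alpha+\beta>0$, $\gamma\le\min(\alpha,\beta)$ and $\gamma<\alpha+\beta-k/2$. On a domain this and Sobolev embedding give

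$$H^s\subset E^2\subset C^1\cap H^{s-1/2},\qquad H^{s-3/2}\subset L^{2q},\qquad H^{s-3/2}\cdot H^{s-3/2}\subset H^{s-2}\subset E.$$

Moreover, $E^2$ is an algebra, $H^{s-1}$ multiplies $E$, and

$$\|\nabla f\,\nabla^2g\|_E+\|\nabla g\,\nabla^2f\|_E\lesssim\|f\|_s\|g\|_{E^2}. \tag{2.1}$$

On $\Sigma$,

$$H^{1/2}\cdot H^{s-2}\subset L^2,\qquad H^{s-3/2}\cdot H^{\gamma}\subset H^{\gamma}\quad(|\gamma|\le1/2). \tag{2.2}$$

An $H^\alpha$ diffeomorphism, $\alpha\ge s$, has an $H^\alpha$ inverse. It acts boundedly on $H^\beta$ for $0\le\beta\le\alpha$, and on $E,E^*,E^2$.

**(F) Flattening** (cf. [La]). Let $\Lambda=(1-\Delta_\Sigma)^{1/2}$. Take a cutoff $\chi$ with $\chi=1$ near $0$, $\chi=0$ near $-1$ and $|\chi'|\le2$. Put

$$X_h=\mathrm{id}+\mathcal Xh,\qquad \mathcal Xh=\chi(r)\,(e^{\lambda r\Lambda}h)(\omega)\,\nu(\omega)\quad(-1\le r\le0),$$

with $\mathcal Xh=0$ in the rest of $\mathcal O$. Then $\mathcal X:H^\alpha(\Sigma)\to H^{\alpha+1/2}(\mathcal O)$ is bounded. The $r$-derivative of $\chi e^{\lambda r\Lambda}h$ is at most $\frac14+C\lambda|h|_{s-1/2}$ in absolute value. We fix $\lambda$ so that this is at most $\frac12$ for the surfaces considered. Then $X_h$ is a diffeomorphism onto $\Omega_h$.

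**(E) Dirichlet problems** [GT; MS, Ch. 14]. Let $\alpha\ge s$ and $A>0$, with $|h|_{\alpha-1/2}$, $\|A\|_{\alpha-1}$ and $\|1/A\|_{L^\infty}$ bounded. Then $f\mapsto(\operatorname{div}(A\nabla f),f|_\Gamma)$ is an isomorphism

$$H^\beta\to H^{\beta-2}\times H^{\beta-1/2}\qquad(2\le\beta\le\alpha).$$

With zero boundary values, it is also an isomorphism $W^{2,q}\to L^q$ and $W_0^{1,\ell}\to W^{-1,\ell}$ for $1<\ell<\infty$. The constants depend only on the stated bounds. Subtracting two flattened problems gives, for bounded data,

$$\|\hat T-\hat T'\|_s\le C\big(|h-h'|_{s-1/2}+\|\hat v-\hat v'\|_{s-1}\big). \tag{2.3}$$

**(T) Transport** [BCD, Ch. 3]. Suppose the boundary moves with $w\in L^1H^s$, and let $D_t=\partial_t+w\cdot\nabla$. For $0\le\alpha\le s$, transport equations are uniquely solvable in $H^\alpha$, and

$$\|f(t)\|_\alpha\le e^{C\int_0^t\|w\|_s}\Big(\|f(0)\|_\alpha+C\int_0^t\|D_tf\|_\alpha\Big).$$

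This follows by extension to $\mathbb R^n$, where the solution is continuous in $H^\alpha$.

**(D) Differentiating Dirichlet problems.** The flow of such a $w$ belongs to $W^{1,1}H^s$. After pulling back by it, the Laplacian is an absolutely continuous family of isomorphisms, at each of the levels $H^1$, $W^{2,q}$ and $H^s$. The same holds for $\operatorname{div}(T\nabla\cdot)$ at the level $W^{2,q}$ if $D_tT\in L^1W^{2,q}$. We may therefore apply $D_t$ to these problems whenever $D_t$ of the data is integrable in the corresponding space. If $f$ equals a fixed constant on the boundary, then $D_tf$ vanishes there.

**(M) Maximal regularity.** Let $\mathcal A\hat f=\widehat{T\Delta f}$, with $T>0$ and $|h|_{s-1/2}+\|\hat T\|_s+\|1/T\|_{L^\infty}\le R$. On intervals of length at most $1$, the Dirichlet problem for $\partial_tf-\mathcal Af=g$ is uniquely solvable, and

$$\|f\|_{\mathbb E}\le C_R\big(\|f(0)\|_{E^*}+\|g\|_{L^\mu E}\big).$$

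The $L^q$ part is classical [PS, Ch. 6]. Indeed, the leading coefficients are Hölder continuous, and the first-order term has $L^q$ coefficients, hence relative bound zero.

For the $H^\sigma$ part, $-T\Delta$ is positive and self-adjoint on $L^2(T^{-1}dx)$. Since $\sigma<1/2$, interpolation and (E) show that its powers $\sigma/2$ and $1+\sigma/2$ have domains $H^\sigma$ and $H^{2+\sigma}\cap H^1_0$. Maximal $L^\mu$ regularity for analytic semigroups on Hilbert spaces [dS] now applies. The two trace spaces are those in the definition of $E^*$.

These operators $\mathcal A$ form a compact subset of $\mathcal L(E_0^2,E)$, since (2.1) also holds with a slightly smaller $s$. A Neumann series therefore makes $C_R$ uniform. It also allows $\mathcal A$ to depend on time if $\sup_t\|\mathcal A(t)-\mathcal A(0)\|$ is small in terms of $R$.

## 3. An equivalent system without constraints

From now on $(h,v,e)$ are independent unknowns, and (1.4) is not assumed. Define $T$ and $p$ by (1.3), put $G=-T\nabla p$, and define $S$ by

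$$\Delta S=e+\mathcal C_vT,\qquad S|_\Gamma=0.$$

Then (1.4), together with $d|_\Gamma=0$, says exactly that $S=Td$.

From $[D_t,\partial_i]=-\partial_iv\cdot\nabla$ we obtain

$$D_t(\mathcal C_vT)=\mathcal C_{D_tv}T+\mathcal C_vD_tT+\mathcal Q, \tag{3.1}$$

where

$$\begin{aligned}\mathcal Q={}&-(\mathcal C_vv^j)\partial_jT-\Delta v^j\partial_jv^k\partial_kT-2\partial_iv^k\partial_kv^j\partial_{ij}T\\&-2\partial_iv^j\big(\partial_{ij}v^k\partial_kT+\partial_iv^k\partial_{jk}T+\partial_jv^k\partial_{ik}T\big).\end{aligned}$$

Set

$$F=2\nabla T\cdot\nabla e+de+\Delta(S^2/T)-2\mathcal C_vS-\mathcal C_GT-\mathcal Q.$$

Third derivatives of $p$ can be eliminated from $F$, because the divergence and curl of $G$ give

$$\Delta G^j=\partial_j\big(e+\operatorname{tr}(\nabla v)^2\big)+\partial_i(\partial_jT\,\partial_ip-\partial_iT\,\partial_jp). \tag{3.2}$$

Thus

$$F=\nabla T\cdot\nabla e+de+2T\,\nabla^2p:\nabla^2T+\sum U\,\partial U', \tag{3.3}$$

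where $U,U'$ are polynomials in $T^{\pm1},S,\nabla T,\nabla S,\nabla p,\nabla v$.

**Lemma 2.** *Suppose that $T>0$ and that $|h|_s+\|v\|_s+\|e\|_{E^*}+\|1/T\|_{L^\infty}$ is bounded. Put $m_0=1+\|e\|_{E^2}^{1/2}$.*

*(a) We have*

$$\|T\|_{s+1/2}+\|S\|_{E^2}+\|p\|_{E^2}\le C,\qquad \|\nabla e\|_E+\|p\|_{s+1/2}+\|F\|_E\le Cm_0.$$

*(b) If such triples $(h,\hat v,\hat e)$ converge in $L^2$, they converge in $H^{s'}\times H^{s'}\times E$ for $s'<s$. Moreover $X_h,\hat v,\hat T,\hat S,\hat p$ converge in $W^{2,q}$.*

*Proof.* The first bound follows from (E) and (2.1). Interpolation bounds $\|\nabla e\|_E$. Since $s-3/2\le1+\sigma$, (E) then bounds $\|p\|_{s+1/2}$. In $F$, the product $\nabla^2p:\nabla^2T$ lies in $H^{s-3/2}\cdot H^{s-3/2}\subset E$, and $S^2/T$ lies in the algebra $E^2$. The other terms are covered by (3.2), (2.1) and the fact that $H^{s-1}$ multiplies $E$. Part (b) follows from compact embeddings and (E), since $H^{s'}\subset W^{2,q}$ for $s'$ near $s$. ∎

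Consider the system

$$D_tv=-T\nabla p,\qquad D_te-T\Delta e=F,\qquad e|_\Gamma=0,\qquad \Gamma\text{ moves with }v. \tag{3.4}$$

**Lemma 3.** *A solution of (1.1) solves (3.4). Conversely, let $(h,\hat v)\in L^\infty H^s\cap CL^2$ and $\hat e\in\mathbb E$ solve (3.4), with $\inf T>0$. If $S=Td$ initially, then $S=Td$ at all times and (1.1) holds.*

*Proof.* In both cases $D_tv=G$. Taking the divergence gives $D_td=e$. By (D) and (1.2), $D_tT$ solves the Dirichlet problem defining $S$, so $D_tT=S$.

By (3.2) and Lemma 2, $D_t\Delta v$ and $D_t\nabla^2T$ lie in $L^1L^q$, $D_t\nabla v$ lies in $L^1L^{2q}$, and $\nabla^2T$ lies in $L^\infty L^{2q}$. So (3.1) holds in $L^1L^q$, and (D) applies to $S$. It gives

$$\Delta\big(D_tS-Te-S^2/T\big)=D_te-T\Delta e-F.$$

The expression in parentheses vanishes on $\Gamma$ and equals $T\,D_t(S/T-d)$. Hence the equation for $e$ is equivalent to $D_t(S/T-d)=0$. Both assertions follow. ∎

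## 4. The regularized system

Let $0<\varepsilon\le1$. Define

$$w=v+\varepsilon(\mathcal X\Delta_\Sigma h)\circ X_h^{-1},\qquad P=p+\tilde p,$$

$$\operatorname{div}(T\nabla\tilde p)=-\partial_i(w-v)^j\,\partial_jv^i,\qquad \tilde p|_\Gamma=0.$$

In this section and the next, $D_t=\partial_t+w\cdot\nabla$. The definitions of $T,S,p,F$ are unchanged. We solve

$$D_tv=-T\nabla P,\qquad D_te-T\Delta e=F,\qquad e|_\Gamma=0,\qquad \Gamma\text{ moves with }w. \tag{4.1}$$

The corrector $\tilde p$ is chosen so that

$$D_td=e \tag{4.2}$$

still holds exactly. Under the assumptions of Lemma 2, (F) and (E) give

$$\|w-v\|_{s-1}+\|\tilde p\|_s\le C\varepsilon|h|_{s+1/2},\qquad \|w-v\|_s+\|\tilde p\|_{s+1/2}\le C\varepsilon|h|_{s+3/2}. \tag{4.3}$$

Regard $\omega,r$ as functions of $x$, and identify $\Gamma$ with $\Sigma$ through $\omega$. On $\Gamma$ put $B=v\cdot\nabla\omega$, $V=v\cdot\nabla r$ and $\mathcal V=V-B\cdot\nabla h$. Then (4.1) is equivalent to

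$$\partial_th-\varepsilon\Delta_\Sigma h=\mathcal V,\qquad \partial_t\hat v+b\cdot\nabla\hat v=-\widehat{T\nabla P},\qquad \partial_t\hat e-\mathcal A\hat e=\hat F-b\cdot\nabla\hat e, \tag{4.4}$$

with $\hat e|_\Sigma=0$ and $b=(\nabla X_h)^{-1}(\hat v-\mathcal X\mathcal V)$. For any $(h,v)$ we have $b|_\Sigma=B$, so $b$ is tangent to $\Sigma$.

Let $\mathbb H=L^2H^{s+3/2}\cap H^1H^{s-1/2}\cap CH^{s+1/2}$.

**Lemma 4.** *Take data in $H^{s+1/2}\times H^s\times E^*$ with $\|h\|_{L^\infty}<1/8$ and $T>0$. Then (4.4) has a local solution in $\mathbb H\times CH^s\times\mathbb E$. Its lifespan is bounded below in terms of $\varepsilon$, the norms of the data and the margins in these two inequalities.*

*Proof.* Let $\mathcal K$ be the set of triples on $[0,t_1]$ with the given initial values and

$$\|h\|_{\mathbb H}+\|\hat v\|_{L^\infty H^s}+\|\partial_t\hat v\|_{L^2H^{s-1}}+\|\hat e\|_{\mathbb E}\le R.$$

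It is convex, compact in $CL^2$, and nonempty for large $R$. On $\mathcal K$, the triple $(h,\hat v,\hat T)$ stays within $C(R)\sqrt{t_1}$ of its initial value in $H^{s-1/2}\times H^{s-1}\times H^s$, by (2.3). So for small $t_1$ all quantities are defined, and (M) applies with a constant independent of $R$.

Given an element of $\mathcal K$, compute $b$, $\mathcal A$ and the three right sides in (4.4), and solve the resulting linear equations. Since $h$ is bounded in $H^{s+1/2}$, we have, with $C=C(R)$,

$$|\mathcal V|_{s-1/2}+\|b\|_s\le C,\qquad \|T\nabla P\|_{s-1}+\|\hat F-b\cdot\nabla\hat e\|_E\le Cm_0.$$

By (E) with $\alpha=s+1$, and because $s-1-\sigma\le3/2$,

$$\|P\|_{s+1}\le C\big(1+\|e\|_{s-1}+|h|_{s+3/2}\big)\le C\big(m_0^{3/2}+|h|_{s+3/2}\big). \tag{4.5}$$

Now $m_0$ is bounded in $L^{2\mu}$. As $t_1\to0$, the three right sides therefore tend to zero, uniformly on $\mathcal K$, in $L^2H^{s-1/2}$, in $L^1H^s\cap L^2H^{s-1}$ and in $L^\mu E$, respectively. By the $L^2$ theory of the heat equation, (T) and (M), the solution map preserves $\mathcal K$ if $R$ is large and then $t_1$ is small.

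The map is continuous. If the inputs converge in $CL^2$, Lemma 2(b) applies, and $\hat{\tilde p}$ converges in $W^{2,q}$ for the same reason. By (3.3), the right sides converge as distributions, and the coefficients converge strongly. Every limit point of the outputs therefore solves the limiting linear equations, whose solution is unique. Schauder's theorem gives a fixed point. ∎

## 5. Uniform estimates and existence

Take data as in Theorem 1, and put

$$h_0^\varepsilon=e^{\varepsilon\Delta_\Sigma}h_0-\|e^{\varepsilon\Delta_\Sigma}h_0-h_0\|_{L^\infty}\le h_0.$$

Restrict $v_0$ and $e_0$ to $\Omega_{h_0^\varepsilon}\subset\Omega_0$. The flattened data converge in $L^2$. By the proof of Lemma 2(b), the corresponding $T$ and $a$ converge uniformly.

For a solution of (4.4) on $[0,t]$ with these data, set

$$\mathcal M(t)=\sup_{[0,t]}\big(|h|_s+\sqrt\varepsilon|h|_{s+1/2}+\|\hat v\|_s+\|\hat d\|_{s-1/2}\big)+\varepsilon\|h\|_{L^2H^{s+3/2}}+\|\hat e\|_{\mathbb E}.$$

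This is continuous in $t$; for the term $\hat d$, use (4.2) and (T). Assume on $[0,t]$ that

$$\mathcal M\le M,\quad |h-h_0|_{s-1/2}\le1,\quad \|h\|_{L^\infty}\le\tfrac18-\tfrac1{2M_0},\quad T\ge\tfrac12\min T_0,\quad a\ge\tfrac12\min a_0. \tag{5.1}$$

Constants $K$ depend only on $M_0$, and constants $C$ may also depend on $M$. We write $o(1)$ for a quantity bounded by $C$ times a positive power of $t$. None of these depends on $\varepsilon$. Note that $\mathcal M(0)\le K$, since $d_0=S_0/T_0$ is bounded in $E^2$.

We shall prove that $\mathcal M\le K$ when $t$ is small in terms of $M$. Put

$$m=m_0+\varepsilon|h|_{s+3/2},\qquad \rho=m_0m+\|D_te\|_{L^q}.$$

Then $\|m_0\|_{L^2}=o(1)$ and $\|m\|_{L^2}\le C$. With Lemma 2 and (4.3), this gives

$$\|b\|_{s-1/2}\le C,\qquad \|w\|_s+\|P\|_{s+1/2}+\|D_t\nabla v\|_{s-3/2}\le Cm,\qquad \int_0^t\rho=o(1). \tag{5.2}$$

### Step 1. Lower norms and the Taylor sign

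By (4.4), $|\partial_th|_{s-1}+\|\partial_t\hat v\|_{s-1}\le Cm$. Interpolation and (2.3) show that $(h,\hat v,\hat T)$ changes by $o(1)$ in $H^{s'}\times H^{s'}\times H^s$, for each $s'<s$. In particular, for small $t$,

$$\|v\|_{W^{1,\infty}}+\|T\|_s\le K. \tag{5.3}$$

By (D) and (4.2), $\Delta D_tT=e+\mathcal C_wT$, so $\|D_tT\|_{W^{2,q}}\le Cm$. Next,

$$\begin{aligned}\operatorname{div}(T\nabla D_tp)={}&-D_te-D_t\operatorname{tr}(\nabla v)^2-\operatorname{div}(D_tT\,\nabla p)\\&+T\mathcal C_wp+(\partial_iw^j+\partial_jw^i)\partial_iT\,\partial_jp.\end{aligned}$$

Thus $\|D_tp\|_{W^{2,q}}\le C\rho$. Since $a=|\nabla p|$ on $\Gamma$,

$$\|D_ta\|_{L^\infty}\le C\rho. \tag{5.4}$$

Hence the last four inequalities in (5.1) are strict for small $t$ and $\varepsilon$.

### Step 2. The parabolic unknown, divergence and vorticity

Step 1 makes $\mathcal A(t)-\mathcal A(0)$ small. By (M) and Lemma 2, $\|\hat e\|_{\mathbb E}\le K+o(1)$.

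We have $\int_0^t\|e\|_{s-1/2}=o(1)$, because $E^2\subset H^{s-1/2}$ and $\mu>1$. Also, $D_t\operatorname{curl}v$ is a sum of products $\nabla w\,\nabla v$ and $\nabla T\,\nabla P$, so its $H^{s-1}$ norm is at most $Cm$. By (4.2) and (T),

$$\|d\|_{s-1/2}+\|\operatorname{curl}v\|_{s-1}\le K+o(1). \tag{5.5}$$

### Step 3. The norms weighted by $\varepsilon$

We have $|B|_{s-1/2}+|V|_{s-1/2}\le C$. Put $h'=\Lambda^{s-1/2}h$. The Kato–Ponce estimate [Ta, §3.6],

$$|[\Lambda^{s-1/2},B\cdot\nabla]h|_0\lesssim|B|_{s-1/2}|h|_{s-1/2},$$

gives $|\partial_th'+B\cdot\nabla h'-\varepsilon\Delta_\Sigma h'|_0\le C$. Multiply by $-\varepsilon\Delta_\Sigma h'$ and integrate the transport term by parts:

$$\varepsilon\frac d{dt}|\nabla h'|_0^2+\varepsilon^2|\Delta_\Sigma h'|_0^2\le C+C\varepsilon\|\nabla B\|_{L^\infty}|\nabla h'|_0^2\le C.$$

So both weighted terms in $\mathcal M$ are at most $K+o(1)$.

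### Step 4. Coordinates and commutators

Let $\Delta\phi=1$ in $\Omega_t$, with $\phi=0$ on $\Gamma_t$. Then $\Delta D_t\phi=\mathcal C_w\phi$, so (E) and (D) give

$$\|\phi\|_s\le K,\qquad \|\phi\|_{s+1/2}\le C,\qquad \|D_t\phi\|_s\le Cm. \tag{5.6}$$

We have $\phi<0$ inside, and $\partial_N\phi>0$ by Hopf's lemma for $C^{1,\alpha}$ domains. As $h$ ranges over the surfaces satisfying the second and third conditions in (5.1), the pairs $(X_h,\hat\phi)$ form a compact set in $C^1$. Hence there is $z_0>0$, depending only on $M_0$, such that $x\mapsto(\omega(x),\phi(x))$ maps $\{-z_0<\phi<0\}$ diffeomorphically onto $\mathcal S=\Sigma\times(-z_0,0)$, with $\partial_r\phi\ge1/K$.

Call the inverse $Z(t,\omega,z)$. It satisfies

$$\|Z\|_s\le K,\qquad \|Z\|_{s+1/2}\le C,\qquad Z|_{z=0}=\omega+h\nu,\qquad D_tZ=w.$$

We regard functions near $\Gamma$ as functions on $\mathcal S$. We write $\bar\partial_k$ for derivatives in local coordinates on $\mathcal S$, and keep $\nabla,\partial_j$ for Euclidean derivatives. Then

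$$D_t=\partial_t+c^k\bar\partial_k,\qquad c=(w\cdot\nabla\omega,\,D_t\phi),\qquad \|c\|_s\le Cm,\qquad c|_{z=0}=(B,0).$$

The $H^s$ bound on $c$ is the purpose of these coordinates; $b$ is bounded only in $H^{s-1/2}$.

Take a finite partition of unity $\{\chi_1\}$ subordinate to charts of $\Sigma$. For each $\chi_1$, take $\chi_2$ supported in the chart and equal to $1$ near $\operatorname{supp}\chi_1$. Let $\chi_3(z)$ equal $1$ near $0$ and vanish near $-z_0$. Define the tangential operators

$$Lf=\chi_3\chi_1\langle D_\omega\rangle^s(\chi_2f),\qquad R(f,g)=L(fg)-fLg-gLf.$$

Each $[L,\bar\partial_k]$ is tangential of order $s$. On every slice $z=\text{const}$,

$$|R(f,g)|_\gamma\le K|f|_{s-1}|g|_{s-1/2+\gamma},\qquad \gamma\in\{0,-\tfrac12\}. \tag{5.7}$$

To prove this, note that $\chi_1\langle D\rangle^s(\chi_2-\chi_2^2)$ is smoothing, so it suffices to treat $\langle D\rangle^s$ on $\mathbb R^{n-1}$. There

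$$\big|\langle\xi+\eta\rangle^s-\langle\xi\rangle^s-\langle\eta\rangle^s\big|\lesssim\langle\xi\rangle^{s-1}\langle\eta\rangle+\langle\xi\rangle\langle\eta\rangle^{s-1}.$$

After taking absolute values of Fourier transforms, (5.7) reduces to $L^2\cdot H^{s-3/2+\gamma}\subset H^\gamma$ and $H^{s-2}\cdot H^{1/2+\gamma}\subset H^\gamma$. Both follow from (P), because $s>n/2+1$.

We use $H^\alpha(\mathcal S)\subset L_z^2H^\alpha\cap L_z^\infty H^{\alpha-1/2}$ for $\alpha>1/2$. In particular $LZ$ is bounded in $L_z^2H^{1/2}$, and (2.2) gives

$$\|(LZ)f\|_0\le C\|f\|_{s-3/2}. \tag{5.8}$$

For the material derivative,

$$[D_t,L]f=-c^k[L,\bar\partial_k]f-R(\bar\partial_kf,c^k)-(Lc^k)\bar\partial_kf. \tag{5.9}$$

Apply (5.7) with $\bar\partial f\in L^2_zH^{s-1}$ and $c\in L_z^\infty H^{s-1/2}$. This yields

$$\|[D_t,L]f\|_0\le Cm\|f\|_s. \tag{5.10}$$

Define the good unknown $\dot f=Lf-LZ\cdot\nabla f$. Applying $L$ to $\bar\partial_kf=\bar\partial_kZ^j\,\partial_jf$ gives the identity

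$$\bar\partial_kZ^j\big(\partial_j\dot f-(\partial_jf)^{\displaystyle\cdot}\big)=R(\bar\partial_kZ^j,\partial_jf)-[L,\bar\partial_k]f+[L,\bar\partial_k]Z\cdot\nabla f.$$

The matrix $\bar\partial Z$ and its inverse are bounded in $L_z^\infty H^{s-1}$. Thus (5.7) and (2.2) imply

$$\big\|\partial_j\dot f-(\partial_jf)^{\displaystyle\cdot}\big\|_{L_z^2H^\gamma}\le C\|f\|_{s+1/2+\gamma},\qquad \gamma\in\{0,-\tfrac12\}. \tag{5.11}$$

### Step 5. The tangential energy

By (5.10), $\|D_tLZ\|_0\le Cm$. Together with (5.2), (5.8) and (5.10) again, this gives $D_t\dot v=-L(T\nabla P)+O_{L^2}(Cm)$. Furthermore,

$$L(T\nabla P)=TL\nabla P+(LT)\nabla P+R(\nabla P,T)=T\nabla\dot P+O_{L^2}(Cm),$$

by (5.7), (5.8) and (5.11). We also apply (5.11) to $v$ with $\gamma=-1/2$, and use the bound on $\|d\|_{s-1/2}$. Altogether,

$$\|D_t\dot v+T\nabla\dot P\|_0\le Cm,\qquad \|\operatorname{div}\dot v\|_{L^2_zH^{-1/2}}\le C,\qquad \|\dot P\|_{L_z^2H^{1/2}}\le Cm. \tag{5.12}$$

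On $\Gamma$, put $\zeta=N\cdot LZ$ and $\tilde a=-\partial_N\tilde p$. Since $P=0$ there, $\dot P=(a+\tilde a)\zeta$.

Use (5.9) at $z=0$ with $f=Z$, and take the normal component. The last term drops out, because $N\cdot\bar\partial_kZ=0$ for tangential $k$. The other two terms are bounded in $L^2(\Sigma)$, using (5.7). Since $|D_tN|\le Cm$ and $w=v+\varepsilon\nu\Delta_\Sigma h$ on $\Gamma$, we obtain

$$\dot v\cdot N=D_t\zeta-\varepsilon N\cdot L(\nu\Delta_\Sigma h)+O_{L^2(\Gamma)}(Cm). \tag{5.13}$$

Let

$$\mathcal E_L=\frac12\int_{\Omega_t}T^{-1}|\dot v|^2\,dx+\frac12\int_{\Gamma_t}a\zeta^2\,dS.$$

Green's formula, (5.4), (5.12) and (5.13) give

$$\frac d{dt}\mathcal E_L\le C\rho+\varepsilon\big\langle a\zeta,\,N\cdot L(\nu\Delta_\Sigma h)\big\rangle_\Gamma-\big\langle\tilde a\zeta,\,\dot v\cdot N\big\rangle_\Gamma. \tag{5.14}$$

This calculation is justified for each fixed $\varepsilon$. We have $Z\in L^\infty H^{s+1}$, and $P\in L^1H^{s+1}$ by (4.5). Thus $\dot P\in L^1H^1$ and $D_t\dot v\in L^1L^2$. Green's formula extends from smooth $v$ by continuity in $H^s$. On $\Sigma$ we have $LZ\in L^2H^{3/2}\cap H^1H^{-1/2}$, so the boundary energy can be differentiated after mollifying $LZ$.

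It remains to bound the two pairings. By (2.2) and (4.3), the second is at most

$$C\|\tilde p\|_s|\zeta|_{1/2}|\dot v\cdot N|_{-1/2}\le C\varepsilon(1+|h|_{s+1/2})^2\le C.$$

For the first, note that

$$|L(\nu\Delta_\Sigma h)-\Delta_\Sigma LZ|_0\le K(1+|h|_{s+1}).$$

This difference contributes at most $Cm$. The matrix $\mathsf A=a\,(dS/d\omega)\,N\otimes N$ is nonnegative, and $|\mathsf A|_{s-1}\le Cm_0$ by Lemma 2. Integrate by parts, discard the nonpositive term, and use (2.2):

$$\varepsilon\langle\mathsf A\,LZ,\Delta_\Sigma LZ\rangle_\Sigma\le C\varepsilon|LZ|_0\,|\nabla\mathsf A|_{s-2}\,|\nabla LZ|_{1/2}\le Cm_0m.$$

Hence $\mathcal E_L'\le C\rho$, and $\mathcal E_L\le K+o(1)$.

### Step 6. Closing the estimate

Take $t$ so small that every $o(1)$ is at most $1$. We have $N\cdot\nu\ge1/K$ and $\zeta=(N\cdot\nu)Lh+O_{L^2}(K)$. Summing over the operators $L$ gives $|h|_s\le K$.

By (5.3), $\|Lv\|_0\le\|\dot v\|_0+K\le K$. Integrating in $z$,

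$$\big|Lv|_{z=0}\big|_{-1/2}^2\le K\|Lv\|_0\|\partial_zLv\|_{L_z^2H^{-1}}\le K\|v\|_s.$$

Thus $|v|_{s-1/2}\le K+K\|v\|_s^{1/2}$. Also $\|\Delta v\|_{s-2}\le K$ by (5.5). The constant in (E) for $\alpha=s$ depends only on $|h|_{s-1/2}$, so $\|v\|_s\le K+K\|v\|_s^{1/2}$.

We have proved $\mathcal M\le K_1$, with $K_1$ independent of $M$. Choose $M=2K_1$, and then $\tau$ small. All inequalities in (5.1) are then strict. A continuity argument and repeated use of Lemma 4 give solutions on $[0,\tau]$ satisfying (5.1), for all small $\varepsilon$.

### Proof of Theorem 1(i)

By Arzelà–Ascoli, a subsequence of $(h,\hat v,\hat e)$ converges in $CL^2$ as $\varepsilon\to0$. By (4.3), $\|w-v\|_{s-1}+\|\tilde p\|_s\le C\sqrt\varepsilon$. Lemma 2(b) and (3.3) let us pass to the limit in (4.4). The limit solves (3.4), with $S=Td$ initially. By Lemma 3 it solves (1.1).

The norm bounds follow from weak lower semicontinuity and Lemma 2(a), and the Taylor bound passes to the limit. The temperature bounds follow from the maximum principle. Finally, $\frac d{dt}|\Omega_t|=\int_{\Omega_t}d$ with $d$ bounded, which gives the volume bounds after decreasing $\tau$. ∎

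## 6. Uniqueness and dependence on the data

Take two solutions with the same data, indexed by $1$ and $2$. It suffices to show that they agree for a short time, since the argument can be restarted. Both solve (3.4), and (5.4) and (5.6) hold for them with $\varepsilon=0$. Constants now depend on both solutions. Put

$$m=1+\|e_1\|_{E^2}^{1/2}+\|e_2\|_{E^2}^{1/2}\in L^2(0,\tau).$$

### Comparing the domains

Work on $\Omega=\Omega_{h_1}$, with $D_t=\partial_t+v_1\cdot\nabla$. Let $\delta h=h_2-h_1$, and let $\xi$ be the harmonic extension of $\delta h\,\nu$ to $\Omega$. Then $\|\xi\|_s\le C|\delta h|_{s-1/2}\to0$ as $t\to0$. For small $t$, the map $\Psi=\mathrm{id}+\xi$ is therefore a diffeomorphism onto $\Omega_{h_2}$.

For any quantity $f$, put $\delta f=f_2\circ\Psi-f_1$. Quantities with index $2$ are differentiated first and then composed with $\Psi$. The chain rule gives

$$\delta(\partial_if)=\partial_i\delta f-\partial_i\xi\cdot\nabla f_2,\qquad \delta(D_tf)=D_t\delta f-\eta\cdot\nabla f_2,\qquad \eta=D_t\xi-\delta v. \tag{6.1}$$

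We estimate

$$\mathcal D=|\delta h|_1+\|\delta v\|_1+\|\delta e\|_{-1},$$

where $H^{-1}=(H_0^1)^*$. Let $1/\ell=1/2-1/(2q)$. Since $q>n$, we have $H^{1/2}\subset L^\ell$ and

$$L^\ell\cdot L^{2q}+H^1\cdot L^q\subset L^2,\qquad L^2\cdot L^q\subset H^{-1},\qquad L^2\cdot L^{2q}+L^\ell\cdot L^q\subset L^{\ell'}\subset W^{-1,\ell}. \tag{6.2}$$

The boundary value of $\xi$ has an extension of size $C|\delta h|_1$ in $H^{3/2}\subset W^{1,\ell}$. On $\Sigma$,

$$D_t\delta h=\delta V-\delta B\cdot\nabla h_2,\qquad |\delta B|_{1/2}+|D_t\delta h|_{1/2}\le C\mathcal D.$$

Writing $\mathcal C_vf=2\partial_i(\partial_iv\cdot\nabla f)-\Delta v\cdot\nabla f$ shows that

$$\|\mathcal C_{v_1}f\|_{-1}\le C\|f\|_1. \tag{6.3}$$

Since $\Delta D_t\xi=\mathcal C_{v_1}\xi$, (E) gives

$$\|\xi\|_{W^{1,\ell}}\le C|\delta h|_1,\qquad \|\eta\|_1\le C\mathcal D. \tag{6.4}$$

### The elliptic quantities

Call $U$ *controlled* if $U_1,U_2$ are bounded in $W^{1,q}$ and $\|\delta U\|_0\le C\mathcal D$. Products of controlled quantities are controlled, and $\nabla v$ is controlled. For controlled $U,U'$, (6.1) and (6.2) give

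$$\|\delta(U\partial U')\|_{-1}\le C\mathcal D. \tag{6.5}$$

If $f$ is bounded in $W^{2,q}$ and $A\in\{1,T\}$, they also give

$$\|\delta(\operatorname{div}(A\nabla f))-\operatorname{div}(A_1\nabla\delta f)\|_{W^{-1,\ell}}\le C(\mathcal D+\|\delta A\|_{L^\ell}).$$

Apply this with (E), first to $T$ and then to $p$ and $S$. Use (6.5) for the term $\mathcal C_vT$. We get

$$\|\delta T\|_{W^{1,\ell}}+\|\delta p\|_1+\|\delta S\|_1\le C\mathcal D,\qquad \|\delta p\|_{W^{1,\ell}}\le C(\mathcal D+\|\delta e\|_0). \tag{6.6}$$

So all the quantities $U,U'$ in (3.3) are controlled. So is $\nabla d=\nabla(S/T)$.

### The parabolic part

By (6.1),

$$D_t\delta e-T_1\Delta\delta e=\delta F+\eta\cdot\nabla e_2+\delta T\,\Delta e_2-T_1\big[\partial_i(\partial_i\xi\cdot\nabla e_2)+\partial_i\xi\cdot\nabla\partial_ie_2\big].$$

We claim that the right side has $H^{-1}$ norm at most $Cm^2\mathcal D+C\|\delta e\|_0$. Since $\|e_2\|_{W^{2,q}}\le m^2$, this follows from (6.2) and (6.4)–(6.6) for every term except

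$$T_1\nabla^2T_1:\delta(\nabla^2p)\qquad\text{and}\qquad T_1\nabla^2p_2:\delta(\nabla^2T).$$

The factor $T_1$ is a multiplier of $H^{-1}$. For $\varphi\in H_0^1$, integration by parts gives

$$\int\varphi\,\partial_{ij}f_1\,\delta(\partial_{ij}g)=-\int(\partial_i\varphi\,\partial_{ij}f_1+\varphi\,\partial_j\Delta f_1)\,\delta(\partial_jg)-\int\varphi\,\partial_{ij}f_1\,\partial_i\xi\cdot\nabla\partial_jg_2.$$

If $g$ is bounded in $W^{2,q}$, it follows that

$$\|\nabla^2f_1:\delta(\nabla^2g)\|_{-1}\le C\big(\|\nabla^2f_1\|_{L^{2q}}+\|\nabla\Delta f_1\|_{L^q}\big)\big(\|\delta(\nabla g)\|_{L^\ell}+\mathcal D\big).$$

The same bound holds with $f_2$ in place of $f_1$, by working on $\Omega_{h_2}$ with $\Psi^{-1}$. The first factor is at most $C$ for $f=T$. It is at most $Cm$ for $f=p$, by (1.3) and Lemma 2. Now (6.6) proves the claim.

Let $\Delta u=\delta e$ with $u|_\Gamma=0$, so that $\|\nabla u\|_0\simeq\|\delta e\|_{-1}$. By (1.2) and (6.3),

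$$\frac12\frac d{dt}\|\nabla u\|_0^2=-\int u\,D_t\delta e+O(\mathcal D^2).$$

Both $u$ and $\delta e$ vanish on $\Gamma$, so

$$\int T_1u\,\Delta\delta e=\int T_1|\delta e|^2+O(\mathcal D\|\delta e\|_0).$$

Hence, for some $c_0>0$,

$$\frac d{dt}\|\nabla u\|_0^2+c_0\|\delta e\|_0^2\le Cm^2\mathcal D^2. \tag{6.7}$$

### The hyperbolic part

Apply (6.1) to the equations for $v$, $d$ and $\operatorname{curl}v$, and recall the bound on $D_t\delta h$. This gives

$$\frac d{dt}\big(\|\delta v\|_0^2+\|\delta d\|_0^2+\|\delta\operatorname{curl}v\|_0^2+|\delta h|_0^2\big)\le C\mathcal D(\mathcal D+\|\delta e\|_0). \tag{6.8}$$

Let $\phi$ be the function of Step 4 for the first solution. Let $Y$ range over the vector fields $\partial_j\phi\,\partial_k-\partial_k\phi\,\partial_j$, which span the tangent spaces of $\Gamma$. By (5.6) with $w=v_1$, the fields $Y$ and $D_tY$ are bounded, and $\nabla Y$ is bounded in $L^{2q}$. Put

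$$W=Y^i\delta(\partial_iv),\qquad \Pi=Y^i\delta(\partial_ip).$$

Both lie in $W^{1,q}$. The right side of

$$D_t\partial_iv+T\nabla\partial_ip=-\partial_iT\,\nabla p-\partial_iv\cdot\nabla v$$

is controlled, and so is $\operatorname{div}\partial_iv=\partial_id$. Thus (6.1), (6.2), (6.4) and (6.6) yield

$$\|D_tW+T_1\nabla\Pi\|_0+\|\Pi\|_{L^\ell}\le C(m\mathcal D+\|\delta e\|_0),\qquad \|\operatorname{div}W\|_{L^{\ell'}}\le C\mathcal D. \tag{6.9}$$

On $\Gamma$, put $\zeta=Y\cdot N_2=Y\cdot\delta N$. Then $\Pi=-a_2\zeta$ and $|\delta N|_0\le C\mathcal D$. Each normal satisfies

$$D_tN^i=-N^j\partial_iv^j+(N^jN^k\partial_kv^j)N^i$$

for its own material derivative. On $\Sigma$, the two material derivatives differ by $\delta B\cdot\nabla$. By (2.2),

$$|\delta B\cdot\nabla N_2|_0+|\delta B\cdot\nabla a_2|_0\le Cm\mathcal D.$$

Since $Y\cdot N_1=0$, we obtain

$$|D_t\zeta+W\cdot N_1|_0\le Cm\mathcal D.$$

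Since $\zeta$ is bounded, (5.4) also gives $\int_\Gamma|D_t(a_2\circ\Psi)|\,\zeta^2\le\rho_1\mathcal D^2$ for some $\rho_1\in L^1(0,\tau)$. Green's formula and (6.9) now give, after enlarging $\rho_1$,

$$\frac d{dt}\Big(\int_\Omega T_1^{-1}|W|^2+\int_\Gamma a_2\zeta^2\Big)\le\rho_1\mathcal D^2+C\mathcal D\|\delta e\|_0. \tag{6.10}$$

### Conclusion

Let $\mathcal G$ be the sum of the quantities differentiated in (6.7), (6.8) and (6.10), the last summed over $Y$. We check that $\mathcal D^2\le C\mathcal G$.

The functions $\zeta$ control the part of $N_2$ tangent to $\Gamma$. Since $N_2\cdot\bar\partial_k(\omega+h_2\nu)=0$,

$$N_2\cdot\bar\partial_k(\omega+h_1\nu)=-(N_2\cdot\nu)\,\bar\partial_k\delta h-\delta h\,N_2\cdot\bar\partial_k\nu.$$

Hence $|\delta h|_1^2\le C\mathcal G$. By (6.1) and (6.4), $\mathcal G$ then controls the squared $L^2$ norms of $Y\cdot\nabla\delta v$, $\operatorname{div}\delta v$ and $\operatorname{curl}\delta v$.

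Near $\Gamma$, where $|\nabla\phi|$ is bounded below, linear algebra gives

$$|\nabla\delta v|\le C\Big(\sum_Y|Y\cdot\nabla\delta v|+|\operatorname{div}\delta v|+|\operatorname{curl}\delta v|\Big).$$

In the interior, use the div–curl identity for compactly supported fields. Thus $\|\delta v\|_1^2\le C\mathcal G$, and so $\mathcal D^2\le C\mathcal G$.

Add (6.7), (6.8) and (6.10), and absorb the terms containing $\|\delta e\|_0$ by Young's inequality. This gives $\mathcal G'\le\rho_2\mathcal G$ with $\rho_2\in L^1$. Since $\mathcal G(0)=0$, Grönwall's inequality proves (ii).

For (iii), the uniform bounds make the solutions $(h,\hat v,\hat e)$ precompact in $CL^2$. As in the proof of (i), every limit point is a solution with the limiting data. By (ii), the whole sequence converges. Interpolation gives convergence in $CH^{s'}$ for every $s'<s$. ∎
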